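# Matching impatient agents: a tight prophet inequality for arbitrary patience, and beyond one half against the online optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents arrive at random, wait for a limited time, and can be matched in pairs on an arbitrary weighted graph. For arbitrary patience distributions and arbitrary time-varying Poisson arrivals, we show that a posted-price policy earns half the reward of a prophet who knows all arrivals in advance. This holds at every market size, and one half is optimal. For the standard stationary model with exponential patience, we give the first polynomial-time policy that beats one half of the optimal online reward on general graphs, with ratio $0.55-\varepsilon$. When one side cannot wait we obtain $2/3-\varepsilon$, improving on a bound slightly above $1-1/e$. All the results follow from one inequality about the agents that a priority policy leaves waiting.

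## 1. Introduction

### 1.1 Previous results

Aveklouris, DeValve, Stock and Ward [1] study how to match heterogeneous agents whose patience is not exponential. They construct policies that are optimal in a fluid limit, as constant arrival rates tend to infinity. They also ask when it suffices to match agents on arrival. We seek guarantees that hold at every market size.

The best such guarantees concern stationary Poisson arrivals.

- **Exponential patience, omniscient benchmark.** After earlier work including [2, 4, 7], Arnosti, Niazadeh, Nuti and Simon [8] proved that a static priority policy earns $1/2$ of the optimum in hindsight. This is tight [4].
- **Non-exponential patience.** Li, Wang and Yan [5] obtain $0.192$ when each patience variance is at most the squared mean.
- **Exponential patience, optimal online benchmark.** The best polynomial-time ratio is $1/2$, inherited from [8], even on bipartite graphs where both sides wait. If one side cannot wait, Aouad and Sarıtaç [3] obtained $1-1/e$, and AmaniHamedani, Aouad, Pollner and Saberi [6] improved this by a small constant. Yan and Varma [9] show that in both cases it is NP-hard to approximate the optimal value within some constant.

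Ezra, Feldman, Gravin and Tang [10] proved a $1/2$ prophet inequality for vertex arrivals in general graphs. It requires the edge weights revealed by different arrivals to be independent. That fails here, because an agent's type and presence affect all its later edges.

### 1.2 Results

**The general market.** Agents form a Poisson process with finite intensity $\lambda$ on a standard Borel space $U$ of descriptions. A description $u$ includes an arrival time $t_u\in[0,T]$, and $\lambda\{u:t_u=t\}=0$ for each $t$. Each agent independently has a deadline $d_u\in[t_u,\infty]$, with known survival function $S_u(t)=\mathbb P(d_u\ge t)$.

An agent is *present* during $[t_u,d_u]$, and is *waiting* if it is present and unmatched. Two waiting agents $u,v$ with $t_u<t_v$ can be matched for a bounded reward $r(u,v)\ge0$. An online policy sees descriptions on arrival and sees departures as they happen. It may match at any time. All functions are assumed measurable.

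A *matching rule* maps the whole realization and a random seed to a matching in which paired agents have overlapping presence intervals. Call the rule **deadline-blind** if, with everything else fixed, an agent's own deadline can affect whether it is matched but not to whom. There are two main examples.

- Every online policy is deadline-blind, even if it is told all arrivals in advance. Suppose $u$ is matched at time $\tau$ under one deadline and at $\tau'\ge\tau$ under another. Both deadlines are at least $\tau$, so the two runs agree through time $\tau$.
- If deadlines are announced on arrival, meaning that $d_u$ is a function of $u$, the maximum-weight matching in hindsight is deadline-blind.

Given $z:U\to[0,\infty)$, the **price policy** prices agent $u$ at time $t$ at $z_u/S_u(t)$. When $v$ arrives, each waiting $u$ gets the score
$$s(u,v)=r(u,v)-\frac{z_u}{S_u(t_v)}-z_v,$$
taken to be $-\infty$ if $S_u(t_v)=0$. If some score is positive, $v$ is matched to the agent with the highest score. Otherwise $v$ waits. Throughout, ties go to the earliest arrival.

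**Theorem 1.**

(a) In every general market, for every deadline-blind rule, some price policy earns at least half the rule's expected reward.

(b) No online policy guarantees a ratio above $1/2$, even with announced deadlines.

(c) With hidden deadlines, no online policy guarantees a positive constant fraction of the optimum in hindsight.

Part (c) shows that some restriction on the benchmark is necessary. The same obstruction is known for a single item with a random horizon [12].

**Stationary markets.** Now there are finitely many types $i$, with Poisson rates $\lambda_i$ and patience times $D_i$ of finite mean $m_i$. Matching a type $i$ with a later type $j$ earns $r_{ij}\ge0$. We compare long-run average rewards.

**Theorem 2.** Suppose $\mathbb E(D_i-x)^+\le m_i\,\mathbb P(D_i\ge x)$ for all $i$ and $x\ge0$, as holds for all increasing-hazard-rate distributions. Then a static priority policy that depends on the patience distributions only through their means earns half the optimum in hindsight.

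**Theorem 3.** Suppose each type's patience is exponential or zero, and the data are rational. In time polynomial in the input length and $1/\varepsilon$, one can compute a randomized priority policy that earns:

(a) at least $0.55-\varepsilon$ times the optimal online reward, on every graph;

(b) at least $2/3-\varepsilon$ times the optimal online reward, if the graph is bipartite and one side has zero patience.

All our policies match only on arrival, while the benchmarks may delay. Theorems 1 and 3 are the main results. Theorem 2 is a short by-product that extends the value-based policies of [7, 8].

**Method.** Arnosti and Simon [7] bounded the probability that some agent in a set is waiting in terms of the expected number waiting. A bound of this kind for heterogeneous exponential rates is the key step in [8].

Lemma 4 below has two further features. It holds for an arbitrary Poisson process at a fixed time, which gives Theorem 1. It also gains from *unequal* availabilities. For Theorem 3 we create such differences deliberately, using random labels and clocks.

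We also use fixed-point prices in the style of [11, 8], Poisson subset constraints [13, 6], and the edge-deletion procedure of [7].

## 2. The availability inequality

We use the Mecke formula [14, Chapter 4] and its two-point version. For a Poisson process $\eta$ with intensity $\Lambda$, it states that
$$\mathbb E\sum_{\omega\in\eta}F(\omega,\eta)=\int\mathbb E F(\omega,\eta+\omega)\,\Lambda(d\omega)\qquad(F\ge0).$$

Let $\Lambda$ be finite and atomless. A point $\omega$ will be an agent together with all its private randomness. Call a selection $Q(\eta)\subseteq\eta$ **stable** if
$$\omega\in Q(\eta)\quad\Longrightarrow\quad Q(\eta-\omega)=Q(\eta)-\omega.$$

In a *priority policy*, each arrival takes its best acceptable waiting agent, if there is one. Its ranking and acceptability criterion do not depend on the rest of the realization. For such a policy, **the set of agents waiting just before time $t$ is stable**. An agent that is still waiting took nobody and was taken by nobody, so deleting it changes no decision.

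Suppose $Q$ contains only points from a fixed set of *present* points. Give each present point a label, by a fixed map into a measurable space. Suppose the labels of the present points have mean measure at most a finite measure $\rho$. The labels of $Q$ then have mean measure $a\,d\rho$ for some function $0\le a\le1$, which we call the *availability*. Define
$$g_a(A)=\int_0^1\Big(1-e^{-\rho(A\cap\{a>q\})}\Big)\,dq. \tag{1}$$

**Lemma 4.** If $Q$ is stable, then $\mathbb P(Q\text{ contains a label in }A)\ge g_a(A)$ for every $A$.

*Proof.* Fix a present point $\omega$ and a set $B$ of present points. Put
$$q_k=\mathbb P\big(\omega\in Q(\eta+\omega),\ |Q(\eta)\cap B|=k\big).$$
By the Mecke formula, for $k\ge1$,
$$kq_k=\int_B\mathbb P\big(\omega'\in Q(\eta+\omega'),\ \omega\in Q(\eta+\omega'+\omega),\ |Q(\eta+\omega')\cap B|=k\big)\,\Lambda(d\omega').$$
On this event, stability gives $Q(\eta+\omega')=Q(\eta+\omega'+\omega)-\omega$. So $\omega'$ is selected in both configurations. Deleting it from each shows that $\omega\in Q(\eta+\omega)$ and $|Q(\eta)\cap B|=k-1$.

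Hence $kq_k\le\Lambda(B)q_{k-1}$, so $q_k\le q_0\Lambda(B)^k/k!$. Summing over $k$ gives
$$q_0\ge e^{-\Lambda(B)}\,\mathbb P(\omega\in Q(\eta+\omega)). \tag{2}$$
This step is a comparison of conditional intensities, in the spirit of [15].

Now give every point an independent uniform tag $\xi\in[0,1]$, which $Q$ ignores. Rank the label–tag pairs in $A\times[0,1]$ lexicographically by $(a(u),\xi)$. Let $H(u,\xi)$ be the $\rho\otimes\mathrm{Leb}$ measure of the pairs ranked above $(u,\xi)$.

If $Q$ contains a label in $A$, then almost surely exactly one such point of $Q$ is ranked highest. Count this point by the Mecke formula, and apply (2) with $B$ the set of higher-ranked present points. This gives
$$\mathbb P(Q\text{ contains a label in }A)\ge\int_{A\times[0,1]}a(u)\,e^{-H(u,\xi)}\,\rho(du)\,d\xi.$$
On $\{a>q\}$, the function $H$ pushes $\rho\otimes\mathrm{Leb}$ forward to Lebesgue measure on $[0,\rho(A\cap\{a>q\})]$. Writing $a=\int_0^1\mathbf 1\{a>q\}\,dq$ gives (1). ∎

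For a bounded function $s\ge0$ on labels, let
$$F_s(A)=\int_0^\infty\big(1-e^{-\rho(A\cap\{s>x\})}\big)\,dx.$$
This is the expected maximum of $s$ over a Poisson process with intensity $\rho|_A$. An empty maximum is zero.

**Corollary 5.** Let $Q$ be stable. If $c\ge0$ and $\int_Ac\,d\rho\le F_s(A)$ for all $A$, then
$$\mathbb E\max_Q s\ge\int c\,a\,d\rho.$$
In particular, we may take $c=sp$ whenever $p\ge0$ and $\int_Ap\,d\rho\le1-e^{-\rho(A)}$ for all $A$.

*Proof.* By Lemma 4 and Fubini,
$$\mathbb E\max_Qs\ge\int_0^\infty g_a(\{s>x\})\,dx=\int_0^1F_s(\{a>q\})\,dq\ge\int c\,a\,d\rho.$$
For the last statement, apply the hypothesis on $p$ to $A\cap\{s>x\}$ and integrate over $x$. ∎

## 3. Proof of Theorem 1

### The benchmark

Let $\rho_t(du)=\mathbf 1\{t_u<t\}S_u(t)\lambda(du)$. For $t_u<t_v$ with $S_u(t_v)>0$, add $u$ and $v$ to the market. Let $p(u,v)$ be the probability that the rule matches them, conditional on $d_u\ge t_v$. Set $p=0$ for all other pairs. By the Mecke formula, the rule earns
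$$V=\iint r(u,v)\,p(u,v)\,\rho_{t_v}(du)\,\lambda(dv).$$

An agent $v$ can be matched to an earlier agent in $A$ only if one is present at $t_v$. Therefore
$$\int_Ap(u,v)\,\rho_{t_v}(du)\le1-e^{-\rho_{t_v}(A)}. \tag{3}$$

We also have, for every $u$,
$$\int p(w,u)\,\rho_{t_u}(dw)+\int p(u,v)\,\lambda(dv)\le1. \tag{4}$$
To see this, add $u$ to the market. Give a match with an earlier agent weight $1$, and a match with a later agent $v$ weight $1/S_u(t_v)$. The left side of (4) is the expected weight of $u$'s match. Conditional on everything except $d_u$, there is at most one possible partner. If that partner is a later agent $v$, the match requires $d_u\ge t_v$. So the conditional expected weight is at most $1$.

### The prices

For bounded $z\ge0$, define
$$(\mathcal Tz)_u=\int p(u,v)\big[S_u(t_v)(r(u,v)-z_v)-z_u\big]^+\lambda(dv).$$
Let $\Delta=z-z'$. For each $u$ there are numbers $\theta(v)\in[0,1]$ such that
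$$\Delta_u+(\mathcal Tz-\mathcal Tz')_u=\Big(1-\int\theta(v)p(u,v)\,\lambda(dv)\Big)\Delta_u-\int\theta(v)p(u,v)S_u(t_v)\Delta_v\,\lambda(dv).$$
By (4), the absolute value is at most $\|\Delta\|_\infty$. Thus $z\mapsto(z+\mathcal Tz)/2$ is a contraction with factor $1/2$. Its fixed point satisfies
$$z_u=\int p(u,v)\,S_u(t_v)\,s(u,v)^+\,\lambda(dv). \tag{5}$$

Put $Z=\int z\,d\lambda$, and substitute $r\le s^++z_u/S_u(t_v)+z_v$ into $V$. The first term contributes $Z$ by (5). The other two together contribute at most $Z$ by (4). Hence $V\le2Z$.

### The policy earns at least $Z$

The reward of each match is its score plus two prices. Add $u$ to the market with an infinite deadline, and let $\tau_u\in[t_u,\infty]$ be its match time under the price policy. With its true, independent deadline, $u$ is matched exactly when $\tau_u$ is finite and $d_u\ge\tau_u$. Its expected price contribution is therefore
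$$\mathbb E\Big[\mathbf 1\{\tau_u<\infty\}\,S_u(\tau_u)\,\frac{z_u}{S_u(\tau_u)}\Big]=z_u\,\mathbb P(\tau_u<\infty).$$

The agents waiting just before time $t$ have availability $\mathbb P(\tau_u\ge t)$ relative to $\rho_t$. By the Mecke formula, Corollary 5 and (3), the expected total score is at least
$$\iint s(u,v)^+p(u,v)\,\mathbb P(\tau_u\ge t_v)\,\rho_{t_v}(du)\,\lambda(dv)\ \ge\ \int z_u\,\mathbb P(\tau_u=\infty)\,\lambda(du),$$
where the last step uses (5). Prices and scores sum to at least $Z\ge V/2$. This proves (a).

### The impossibility results

In both examples, sellers arrive during $[0,1]$ with total intensity $\epsilon$. Buyers arrive later and have zero patience. Only seller–buyer matches earn reward.

For (b), sellers never leave. Buyers of reward $1$ arrive in $(1,2)$ with total intensity $L$. Buyers of reward $L$ arrive in $(2,3)$ with total intensity $1/L$. An online policy earns at most $1$ per seller in expectation, so at most $\epsilon$ in total. The optimum in hindsight is at least
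$$(1-e^{-\epsilon})\big[L(1-e^{-1/L})+e^{-1/L}(1-e^{-L})\big].$$
Divided by $\epsilon$, this tends to $2$ as $\epsilon\to0$ and $L\to\infty$.

For (c), a seller has deadline $k+1$ with probability $2^{-k}$ for $k=1,\dots,L$, and deadline $1$ otherwise. Buyers of reward $2^k$ arrive in $(k,k+1)$ with total intensity $1$. Since $2^k\,\mathbb P(d>k)\le2$, every deadline-blind rule earns at most $2\epsilon$. The optimum in hindsight is at least $(1-e^{-\epsilon})(1-1/e)L$. ∎

**Holding costs.** The objective in [1] also charges linear holding costs. Suppose there are finitely many types, with increasing hazard rates and finite mean patience. Under an online policy, a match saves each agent's cost rate times its mean residual patience in expectation. This saving can only decrease with delay. Add the saving, evaluated at the later arrival, to $r(u,v)$. Theorem 1 then yields half of any online policy's improvement over never matching.

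## 4. Proof of Theorem 2

Put $\rho_i=\lambda_im_i$. Take any matching rule and any limit point $x$ of its expected matching rates, where $x_{ij}$ counts pairs in which the type $i$ agent arrived first. Counting arrivals and arguing as for (3) gives
$$\sum_j(x_{ij}+x_{ji})\le\lambda_i,\qquad \sum_{i\in A}x_{ij}\le\lambda_j\big(1-e^{-\rho(A)}\big). \tag{6}$$

Let $x\ge0$ maximize $r\cdot x$ subject to (6). The contraction argument of Section 3 gives $z\ge0$ with
$$\lambda_iz_i=\sum_jx_{ij}(r_{ij}-z_i-z_j)^+.$$
As before, $r\cdot x\le2\sum_i\lambda_iz_i$. Types with $m_i=0$ have $z_i=0$ and are omitted from the sums below.

Use the priority policy with scores $r_{ij}-z_i-z_j$, accepting only positive scores. Let $n_i(t)$ be the expected number of waiting type $i$ agents, and let $M_i(T)$ be the expected number matched by time $T$. Apply Corollary 5 with types as labels and $p_i=x_{ij}/(\lambda_j\rho_i)$. Score accrues at expected rate at least
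$$\sum_{i,j}x_{ij}(r_{ij}-z_i-z_j)^+\,\frac{n_i(t)}{\rho_i}=\sum_i\frac{z_i\,n_i(t)}{m_i}.$$
The expected reward by time $T$ is therefore at least
$$\sum_i\frac{z_i}{m_i}\Big(m_iM_i(T)+\int_0^Tn_i(t)\,dt\Big).$$

The time $\tau_u$ from Section 3 is independent of $u$'s patience. By the hypothesis, the agents counted in $M_i(T)$ thus have total expected remaining patience at most $m_iM_i(T)$. So the bracket is at least the expected total presence time of type $i$ in $[0,T]$, which is $\rho_iT-o(T)$. The long-run reward is at least $\sum_i\lambda_iz_i\ge r\cdot x/2$. ∎

## 5. Turning a plan into a policy

From now on, type $i$ abandons at rate $\mu_i>0$ or has zero patience. This section reduces policy design to a deterministic feasibility problem.

Split each type, by independent coins, into *tracks* $h$. Track $h$ has arrival rate $\lambda_h$, abandonment rate $\mu_h$, and $K_h\ge0$ *phases*. An agent not matched on arrival enters phase 1. It leaves each phase for the next at rate $\nu_h$, according to an artificial exponential clock. After its last phase it is never used. Tracks with zero patience have no phases.

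A *class* is a pair $u=(h,k)$ with $1\le k\le K_h$. Without matching, its stationary inflow and mean population are
$$f_u=\lambda_h\Big(\frac{\nu_h}{\nu_h+\mu_h}\Big)^{k-1},\qquad \rho_u=\frac{f_u}{\nu_h+\mu_h}.$$
Starting from an empty market, the mean population is always at most $\rho_u$.

A *plan* specifies rates $X_{uh}\ge0$ at which waiting agents of class $u$ are matched to arrivals of track $h$. Define
$$a_{(h,k)}(X)=1-\frac1{\lambda_h}\sum_uX_{uh}-\sum_{l\le k}\frac1{f_{(h,l)}}\sum_{h'}X_{(h,l),h'}. \tag{7}$$

Suppose a policy that matches on arrival has limiting rates $X$ along some sequence of horizons. Then its time-averaged expected number of waiting class $u$ agents tends to $\rho_ua_u(X)$. This follows by induction on the phase: a class's inflow equals its matching rate plus $\nu_h+\mu_h$ times its mean population.

Call a plan **feasible** if $a(X)\ge0$ and
$$\sum_{u\in A}X_{uh}\le\lambda_h\,g_{a(X)}(A)\qquad\text{for all tracks }h\text{ and sets of classes }A. \tag{8}$$
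Decreasing $X$ increases $a(X)$, so it preserves feasibility. Likewise, if $a(X)\ge0$ and (8) holds after multiplying its left side by $\theta\le1$, then $\theta X$ is feasible.

**Proposition 6.** Given rational data, a rational feasible plan $X^\circ$, and $\delta\in(0,1)$, one can compute in polynomial time a randomized priority policy with long-run reward at least $(1-\delta)\,r\cdot X^\circ$.

*Proof.* **Step 1: decompose the plan into lists.** Let $\varphi=a(X^\circ)$. Choose rationals $p_u$ between $(1-\delta)(1-\exp(-\rho_u))$ and $1-\exp(-\rho_u)$. Put
$$\hat g(A)=\int_0^1\Big(1-\prod_{u\in A:\ \varphi_u>q}(1-p_u)\Big)\,dq.$$
This function is rational, monotone and submodular. Also $\hat g\ge(1-\delta)g_\varphi$, because $\theta\mapsto1-\prod_u(1-\theta P_u)$ is concave on $[0,1]$ for any $P_u\in[0,1]$. Hence $(1-\delta)X^\circ_{\cdot h}/\lambda_h$ lies in the polymatroid $\{\xi\ge0:\xi(A)\le\hat g(A)\text{ for all }A\}$.

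We use two standard facts [16, Chapters 6 and 10]. Each vertex of a polymatroid consists of the successive increments of $\hat g$ along an ordered list of distinct elements, with zeros off the list. Each rational point can be written in polynomial time as a convex combination of polynomially many such vertices, with their lists. Let $\theta_{hL}$ be the weight of list $L$ for track $h$.

**Step 2: linear inequalities for one list.** Number the classes in a list $1,2,\dots$, and let $J_k=\{l<k:\varphi_l\ge\varphi_k\}$. Set
$$\alpha_k=p_k\prod_{l\in J_k}(1-p_l),\qquad \beta_{kj}=p_k\prod_{l\in J_k,\ l>j}(1-p_l)\quad(j<k,\ j\notin J_k).$$
All other $\beta_{kj}$ are zero.

For a subset $A$ of the list, let $R_k=\prod_{l<k,\,l\in A}(1-p_l)$ and $\pi^A_k=\mathbf 1\{k\in A\}\,p_kR_k$. If each $l\in A$ appears independently with probability $p_l$, then $\pi_k^A$ is the probability that $k$ is the first to appear. We claim that
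$$\pi^A_k+\sum_j\beta_{kj}\pi_j^A\ge\alpha_k\quad\text{for }k\in A,\qquad\text{with equality if }J_k\subseteq A. \tag{9}$$
Indeed, $R_{l+1}=R_l-\pi_l^A$. Also $R_{l+1}\ge(1-p_l)R_l$, with equality if $l\in A$. Expand $R_k$ using the second relation for $l\in J_k$ and the first otherwise. Multiplying by $p_k$ gives (9).

The list's vertex is $\xi=\int_0^1\pi^{\{\varphi>q\}}\,dq$. For $A=\{\varphi>q\}$, the left side of (9) equals $\alpha_k$ if $q<\varphi_k$. It vanishes if $q\ge\varphi_k$, since $\beta_{kj}>0$ implies $\varphi_j<\varphi_k$. Thus
$$\xi_k+\sum_j\beta_{kj}\xi_j=\alpha_k\varphi_k. \tag{10}$$

**Step 3: compute scores.** An *edge* is a triple $e=(h,L,u)$ with $u\in L$. Write $u(e)=u$ and $\Lambda_e=\lambda_h\theta_{hL}$. Take $\alpha_e$ and $\beta_{ee'}$ from Step 2, with $\beta_{ee'}=0$ unless the edges share $(h,L)$. A vector indexed by edges defines a plan by summing over lists.

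For a set $M$ of edges, consider the linear program
$$\max\ r\cdot X\quad\text{over }X\in\mathbb R_+^M,\qquad X_e+\sum_{e'\in M}\beta_{ee'}X_{e'}\le\Lambda_e\alpha_e\,a_{u(e)}(X)\quad(e\in M).$$
It is bounded because $a\le1$. When $M$ contains all edges, (10) shows that $X_e=\Lambda_e\xi_e$ is a solution of value $(1-\delta)\,r\cdot X^\circ$.

Solve the program. If the optimal solution has zero coordinates, delete those edges and their constraints, and solve again. The old solution stays feasible, so the value never decreases. After polynomially many rounds, the optimal solution is positive on all of $M$.

Let $\zeta\ge0$ be an optimal dual solution. Define scores $s_e=\zeta_e+\sum_{e'\in M}\zeta_{e'}\beta_{e'e}$ for $e\in M$. The optimal value is $\sum_e\zeta_e\Lambda_e\alpha_e$. By complementary slackness every dual constraint is tight, so for every $X\in\mathbb R^M$,
$$r\cdot X=s\cdot X+\sum_{e\in M}\zeta_e\Lambda_e\alpha_e\big(1-a_{u(e)}(X)\big). \tag{11}$$

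**Step 4: the policy.** An arrival of track $h$ draws $L$ with probability $\theta_{hL}$. It accepts the classes $u$ with $(h,L,u)\in M$, and takes an acceptable waiting agent of highest score.

Fix $(h,L)$, and set $s=\zeta=0$ on unacceptable classes. A Poisson process with intensity $\rho$ contains each class $k$ independently with probability at least $p_k$. So for each set $A$ of acceptable classes, (9) gives
$$F_s(A)\ge\sum_{k\in A}s_k\pi_k^A\ge\sum_{k\in A}\zeta_k\Big(\pi_k^A+\sum_j\beta_{kj}\pi_j^A\Big)\ge\sum_{k\in A}\zeta_k\alpha_k.$$
Corollary 5 therefore applies at every time, with classes as labels and $c_k=\zeta_k\alpha_k/\rho_k$.

Multiply by the arrival rates, sum over $(h,L)$, and average over time. Every limit point $X$ of the policy's matching rates then satisfies
$$s\cdot X\ge\sum_e\zeta_e\Lambda_e\alpha_e\,a_{u(e)}(X).$$
Substituting into (11) cancels the availabilities. Hence $r\cdot X\ge\sum_e\zeta_e\Lambda_e\alpha_e\ge(1-\delta)\,r\cdot X^\circ$. ∎

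We will verify (8) one block of classes at a time. Partition the classes into blocks $B$, with weights $\pi_B\ge0$ summing to at most $1$. Concavity of $1-e^{-x}$ gives
$$g_a(A)\ge\sum_{B:\ \pi_B>0}\pi_B\int_0^1\Big(1-\exp\Big[-\frac{\rho(A\cap B\cap\{a>q\})}{\pi_B}\Big]\Big)\,dq. \tag{12}$$

Below, $\delta$ is a small rational, and $K=O(\delta^{-1}\log\delta^{-1})$ satisfies $(1+\delta)^{-K}\le\delta$.

## 6. Proof of Theorem 3(a)

### The upper bound

We use the relaxation of [3]. For any online policy, the limiting matching rates $x_{ij}$ and mean queue lengths $n_i$ satisfy
$$\mu_in_i+\sum_j(x_{ij}+x_{ji})=\lambda_i,\qquad x_{ij}\le\lambda_jn_i. \tag{13}$$
The first relation is flow balance. The second holds even for delayed matches, because the earlier agent must have been waiting when the later one arrived. For a type with zero patience, replace the first relation by $n_i=0$ and $\sum_jx_{ji}\le\lambda_i$.

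Let $(x,n)\ge0$ maximize $r\cdot x$ subject to (13). We will construct a feasible plan of value $(0.55-O(\delta))\,r\cdot x$.

### Two groups

Uniformly scaling $x$ by $0.55$ can leave a type with availability only $0.45$, which is too low for (8). Instead we split every type into a main group and a reserve, with probabilities $P_1=5/6$ and $P_2=1/6$. When $x$ would have used a fraction $\ell$ of a type, we use a fraction $\psi_\gamma(\ell)$ of group $\gamma$, where
$$\psi_1(\ell)=0.61\,\ell-0.125\,(\ell-0.72)^+,\qquad \psi_2(\ell)=0.25\,\ell+0.625\,(\ell-0.72)^+.$$
On $[0,1]$ we have $P_1\psi_1+P_2\psi_2=0.55\,\ell$ and $\psi_2\le\psi_1\le0.575$. All slopes lie in $(0,1)$.

For $W\subseteq\{1,2\}$ and $\ell\in[0,1)\setminus\{0.72\}$, define
$$D_\ell(W)=\frac1{0.55}\sum_{\gamma\in W}P_\gamma\psi_\gamma'(\ell),$$
$$G_\ell(y,W)=\int_0^1\Big(1-\exp\Big[-\frac y{1-\ell}\sum_{\gamma\in W:\ 1-\psi_\gamma(\ell)>q}P_\gamma\Big]\Big)\,dq.$$

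**Lemma 7.** $G_\ell(y,W)\ge\psi_1(y)\,D_\ell(W)$ for all $y\in[0,1]$.

*Proof.* Write $b=1-\ell$ and $a_\gamma=1-\psi_\gamma(\ell)$. For the three nonempty sets $W$, the left sides are
$$G_1(y)=a_1(1-e^{-5y/(6b)}),\qquad G_2(y)=a_2(1-e^{-y/(6b)}),$$
$$G_{12}(y)=a_1(1-e^{-y/b})+(a_2-a_1)(1-e^{-y/(6b)}).$$
Write $D_\gamma=D_\ell(\{\gamma\})$, so that $D_1+D_2=1$. We first show that
$$G_1(1)\ge\max\{0.425,\ 0.575D_1\},\qquad G_2(1)\ge0.61D_2,\qquad G_{12}(1)\ge0.575. \tag{14}$$

*Case $b>0.28$.* Here $a_1=0.39+0.61b$, $a_2-a_1=0.36(1-b)$ and $D_1=61/66$.

For $\theta\in\{5/6,1\}$, the function $(0.39R+0.61)(1-e^{-\theta R})$ is concave on $R\ge1$. Indeed, its second derivative is $\theta e^{-\theta R}[0.78-\theta(0.39R+0.61)]<0$. Dividing by $R$ and setting $R=1/b$ shows that $a_1(1-e^{-\theta/b})$ attains its minimum over any interval at an endpoint.

- For $\theta=5/6$, the values at $b=0.28$ and $b=1$ exceed $0.532$ and $0.565$. Hence $G_1(1)>0.532>0.575D_1$.
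- For $\theta=1$, the values at $b=0.4$ and $b=1$ exceed $0.58$. So $G_{12}(1)>0.575$ when $b\ge0.4$. When $b\le0.4$, we have $G_{12}(1)\ge0.532+0.216(1-e^{-5/12})>0.6$.
- Finally, $G_2(1)\ge0.575(1-e^{-1/6})>0.08>0.61D_2$.

*Case $b<0.28$.* Here $a_1=0.425+0.485b\le0.561$, $a_2=0.575+0.875b$, $a_2-a_1\le0.26$ and $D_1=97/132$. Using $e^{-x}\le1/(ex)$,
$$G_1(1)\ge0.425+\big(0.485-0.561\cdot1.2/e\big)b\ge0.425>0.575D_1,$$
$$G_{12}(1)\ge0.575+\big(0.875-(0.561+6\cdot0.26)/e\big)b\ge0.575.$$
Also $G_2(1)\ge0.575(1-e^{-1/1.68})>0.25>0.61D_2$. This proves (14).

Each $G$ is concave in $y$ and vanishes at $0$. Since $\psi_1(y)\le0.61y$, the lemma follows for $W=\{2\}$. For the other two sets it remains to check the breakpoint $y=0.72$, where $\psi_1=0.4392$.

The ratio $(1-e^{-0.72R})/(1-e^{-R})$ increases in $R$, because $1-(1-p)^{0.72}$ is convex in $p$ and vanishes at $0$. The ratio exceeds $0.79$ at $R=5/6$. Therefore
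$$G_1(0.72)\ge0.79\cdot0.575D_1>0.4392D_1,$$
$$G_{12}(0.72)\ge0.72\,G_{12}(1)+0.07\,a_1(1-e^{-1/b})\ge0.414+0.07\cdot0.425>0.4392.\qquad∎$$

### The plan

The tracks are the pairs $(i,\gamma)$, with rates $P_\gamma\lambda_i$. Let $y_j=\sum_ix_{ij}/\lambda_j\le1$.

If $\sum_jx_{ij}=0$, give type $i$ no phases. Otherwise let $\kappa_i=\sum_jx_{ij}/n_i$, and give both its tracks $K$ phases with clock rate $\nu_i=(\mu_i+\kappa_i)/\delta$. Let $f_{ik}$ and $\rho_{ik}$ be the inflow and population of phase $k$, summed over the two groups. Set
$$w_k=\frac{\delta}{(1+\delta)^k},\qquad \ell_{ik}=1-(1-y_i)\Big(\frac{\nu_i+\mu_i}{\nu_i+\mu_i+\kappa_i}\Big)^k.$$
By (13), $n_i(\mu_i+\kappa_i)=\lambda_i(1-y_i)$. Substitution then gives
$$w_kn_i=\rho_{ik}(1-\ell_{ik}),\qquad \frac{w_k\sum_jx_{ij}}{f_{ik}}=\ell_{ik}-\ell_{i,k-1}\le\delta. \tag{15}$$

Let $D_{ik}(W)$ be the average of $D_\ell(W)$ over $\ell\in[\ell_{i,k-1},\ell_{ik}]$. For $x_{ij}>0$, define
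$$X_{(i,\gamma,k),(j,\gamma')}=w_k\,x_{ij}\,D_{ik}(\{\gamma\})\,\frac{P_{\gamma'}\psi_{\gamma'}(y_j)}{y_j},$$
and set all other rates to zero. Summing over $\gamma$ and $\gamma'$ gives $0.55\,w_kx_{ij}$. Hence $r\cdot X\ge0.55(1-\delta)\,r\cdot x$.

Consider (7) for track $(i,\gamma)$. The arrival term is at most $\psi_\gamma(y_i)=\psi_\gamma(\ell_{i0})$. By (15), the phase $k$ term is $\psi_\gamma(\ell_{ik})-\psi_\gamma(\ell_{i,k-1})$. Thus, for every $\ell\in[\ell_{i,k-1},\ell_{ik}]$,
$$a_{(i,\gamma,k)}(X)\ge1-\psi_\gamma(\ell_{ik})\ge(1-3\delta)\big(1-\psi_\gamma(\ell)\big). \tag{16}$$

Now fix a track $(j,\gamma')$ with $y_j>0$, and a set $A$ of classes. Apply (12) with blocks $(i,k)$ and weights $\pi_{ik}=w_kx_{ij}/(\lambda_jy_j)$, which sum to at most $1$. For a block of positive weight, (13) and (15) give
$$\frac{\rho_{ik}}{\pi_{ik}}\ge\frac{y_j}{1-\ell_{ik}}\ge\frac{y_j}{1-\ell}\qquad(\ell\le\ell_{ik}).$$
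Let $W_{ik}=\{\gamma:(i,\gamma,k)\in A\}$. By (16), the block's integral in (12) is at least $(1-3\delta)G_\ell(y_j,W_{ik})$ for each $\ell$ in its interval. Apply Lemma 7 and average over $\ell$:
$$g_{a(X)}(A)\ge(1-3\delta)\,\psi_1(y_j)\sum_{i,k}\pi_{ik}D_{ik}(W_{ik})\ge\frac{1-3\delta}{P_{\gamma'}\lambda_j}\sum_{u\in A}X_{u,(j,\gamma')}.$$
So $(1-3\delta)X$ is feasible. Its size is polynomial in the input length and $1/\delta$. Proposition 6, with $\delta$ a small multiple of $\varepsilon$, completes the proof. ∎

## 7. Proof of Theorem 3(b)

Now $i$ ranges over the waiting side and $j$ over the side with zero patience. Put
$$\rho_i=\frac{\lambda_i}{\mu_i},\qquad \sigma_i=\frac1{\lambda_i}\sum_jx_{ij},\qquad t_{ij}=\frac{x_{ij}}{\lambda_j\rho_i}.$$
We claim that the limiting rates of any online policy satisfy
$$t_{ij}\le1-\sigma_i,\qquad \sum_i\rho_i\Big(\frac34t_{ij}+\frac12t_{ij}^2\Big)\le1. \tag{17}$$

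The first inequality follows from (13). For the second, fix $j$. Let $\tau$ be the nonincreasing step function on $[0,\infty)$ that takes each value $t_{ij}$ on an interval of length $\rho_i$, and is zero afterwards. By (6) and concavity, $\int_0^v\tau\le1-e^{-v}$ for all $v$. Thus $\int\tau\le1$. Integrating over the level sets of $\tau$ and using Cauchy–Schwarz,
$$\int\tau^2\le\int\tau(v)e^{-v}\,dv\le\Big(\frac12\int\tau^2\Big)^{1/2}.$$
So $\int\tau^2\le1/2$, which proves (17).

The constraints (17) are convex and preserved when $x\ge0$ is decreased. The ellipsoid method therefore finds, in polynomial time, a rational solution $x$ whose value is within a factor $1-\delta$ of their optimum.

Our plan will make availability decay geometrically with the phase. The next lemma handles one block.

**Lemma 8.** Let $0<t\le1$, $R=4/(t(3+2t))$ and $1<1+\kappa\le3/(1+2t)$. For every measurable $W\subseteq[0,1]$,
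$$\Gamma(W):=\int_0^1\Big(1-e^{-R\,|\{w\in W:\ w^\kappa>q\}|}\Big)\,dq\ \ge\ \frac{2tR}{3}\int_W(1+\kappa)w^\kappa\,dw.$$

*Proof.* **Reduction to $W=[0,1]$.** Let $F(x)=1-e^{-Rx}$ and $m(w)=|W\cap(w,1]|$. Then $\Gamma(W)=\int_0^1F(m(w))\,d(w^\kappa)$.

Choose $w_0$ with $w_0^{1+\kappa}=\int_W(1+\kappa)w^\kappa\,dw$, and put $m_0(w)=(w_0-w)^+$. Then $\int(m-m_0)\,d(w^\kappa)=0$. The difference $m-m_0$ is nondecreasing on $[0,w_0]$ and nonnegative afterwards. So it is nonpositive before some point $w_*$ and nonnegative after it. Since $F$ is concave and $F'(m(w))$ is nondecreasing in $w$,
$$F(m)-F(m_0)\ge F'(m)(m-m_0)\ge F'(m(w_*))(m-m_0).$$
Integrating gives $\Gamma(W)\ge\Gamma([0,w_0])$. Rescaling and using $F(w_0x)\ge w_0F(x)$ gives $\Gamma([0,w_0])\ge w_0^{1+\kappa}\,\Gamma([0,1])$.

**The full interval.** Let $N$ be Poisson with mean $R$, and let $b=3/(1+2t)$. The quantity $\Gamma([0,1])$ is the expected $\kappa$-th power of the maximum of $N$ uniform variables. Hence
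$$\Gamma([0,1])=\mathbb E\frac N{N+\kappa}=R\,\mathbb E\frac1{N+1+\kappa}\ge R\,\mathbb E\frac1{N+b}.$$
It remains to show that $\mathbb E[1/(N+b)]\ge2t/3$.

Put $B=R+b$. The functions $1$, $(N-R)/\sqrt R$ and $((N-R)^2-N)/(\sqrt2R)$ are orthonormal. In this basis, the quadratic form $\phi\mapsto\mathbb E[(N+b)\phi^2]$ is tridiagonal. Its diagonal entries are $B,B+1,B+2$, and its off-diagonal entries are $\sqrt R,\sqrt{2R}$. Its minimum subject to $\mathbb E\phi=1$ is $B-R/\Delta$, where
$$\Delta=B+1-\frac{2R}{B+2}>0.$$
By Cauchy–Schwarz, $\mathbb E[1/(N+b)]\ge(B-R/\Delta)^{-1}$. Since
$$B-\frac3{2t}=R\,\frac{10t-1}{8(1+2t)},$$
it suffices to prove $(10t-1)\Delta\le8(1+2t)$. This is immediate for $t\le1/10$.

For larger $t$, note that
$$\frac{b+2}{R}=\frac{t(5+4t)(3+2t)}{4(1+2t)}\le4t.$$
Hence $2R/(B+2)\ge2/(1+4t)\ge1-3t/4$, so $\Delta\le B+3t/4$. After multiplication by $4t(1+2t)(3+2t)$, the inequality $(10t-1)(B+3t/4)\le8(1+2t)$ becomes
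$$16+4t-199t^2+t^3C(t)\ge0,\qquad C(t)=334+28t-120t^2.$$
For $t\le3/4$ we have $C(t)\ge287$, and AM–GM gives
$$16+287t^3\ge3(16\cdot143.5^2)^{1/3}\,t^2>199t^2.$$
On $[3/4,1]$, the function $tC(t)$ is concave and exceeds $199$ at both endpoints. ∎

### The plan

Use one track per type. Types with $\sigma_i=0$ get no phases. For every other waiting type, define $\kappa_i\in(0,2]$ by
$$\frac{\kappa_i}{1+\kappa_i}=\frac23\sigma_i.$$
By (17), $1+\kappa_i\le3/(1+2t_{ij})$ for every $j$.

Give this type $K$ phases with clock rate $\mu_i/\delta$. Let $v_k=(1+\delta)^{-k}$ and $I_k=(v_k,v_{k-1}]$. Then $f_{(i,k)}=\lambda_iv_{k-1}$ and $\rho_{(i,k)}=\rho_i|I_k|$. Define
$$X_{(i,k),j}=\frac23\,x_{ij}\int_{I_k}(1+\kappa_i)w^{\kappa_i}\,dw.$$
This plan has value at least $\frac23(1-\delta)\,r\cdot x$.

In (7), the arrival term is zero and the phase $k$ term is
$$\frac{\kappa_i}{v_{k-1}}\int_{I_k}w^{\kappa_i}\,dw\le v_{k-1}^{\kappa_i}-v_k^{\kappa_i}.$$
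Hence $a_{(i,k)}(X)\ge v_k^{\kappa_i}\ge(1+\delta)^{-2}w^{\kappa_i}$ for all $w\in I_k$.

Fix $j$ and a set $A$ of classes. Let $W_i$ be the union of the intervals $I_k$ with $(i,k)\in A$. Apply (12) with one block per type and weights $\pi_i=\rho_i(\frac34t_{ij}+\frac12t_{ij}^2)$. These sum to at most $1$ by (17). When $t_{ij}>0$, the ratio $\rho_i/\pi_i$ is the number $R$ of Lemma 8 for $t=t_{ij}$. Therefore
$$(1+\delta)^2\,g_{a(X)}(A)\ge\sum_i\frac23\,\rho_it_{ij}\int_{W_i}(1+\kappa_i)w^{\kappa_i}\,dw=\frac1{\lambda_j}\sum_{u\in A}X_{uj}.$$
So $(1+\delta)^{-2}X$ is feasible. Round its entries down to rationals within a factor $1-\delta$, and apply Proposition 6. ∎

## 8. What remains open

The constants in Theorem 3 are not claimed to be optimal. In particular, it remains open whether $1-1/e$ is achievable in polynomial time on general graphs. Lemma 4 uses Poisson arrivals in an essential way, so the general renewal arrivals allowed in [1] are not covered.
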